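\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\TestF}{\mathrm{TestF}}
\newcommand{\LIP}{\mathrm{LIP}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DIFF}{\mathrm{D}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\heat}{\mathrm{h}}
\DeclareMathOperator{\dive}{div}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
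\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\begin{document}

\title[General chain rule on metric measure spaces]{The general chain rule for functions of bounded variation\\ on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Ambrosio--Dal Maso chain rule for $\varphi\circ F$, with $\varphi$ Lipschitz and $F$ a vector valued $\BV$ map, to every complete and separable metric measure space. The derivative splits canonically into a diffuse term and an integral of increments of $\varphi$. The formula takes its Euclidean shape, with two jump values, exactly on the spaces satisfying one scalar identity for the total variation of $|f|$.

$\RCD(K,\infty)$ spaces are among these. Hence the chain rule of Brena and Gigli for $\RCD(K,N)$ spaces holds with no bound on the dimension, the jump values being recovered from the heat flow.
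\end{abstract}
\maketitle

\section*{Introduction}
Let $F\in\BV(\RR^n,\RR^m)$ and $\varphi\in\LIP(\RR^m)$. The general chain rule of Ambrosio and Dal Maso (\cite{ADM}, after \cite{Vol} for $\varphi$ of class $C^1$) reads
\begin{align}
\DIFF(\varphi\circ F)\mres(\RR^n\setminus J_F)&=\nabla_V\varphi(\bar F)\,\DIFF F\mres(\RR^n\setminus J_F),\label{intro1}\\
\DIFF(\varphi\circ F)\mres J_F&=\big(\varphi(F^r)-\varphi(F^l)\big)\,\nu_{J_F}\,\HH^{n-1}\mres J_F.\label{intro2}
\end{align}
Here $J_F$ is the jump set, $\nu_{J_F}$ its normal, $F^l,F^r$ are the two traces, $\bar F$ is the approximate limit and $V(x)$ is the range of the matrix $\frac{\DIFF F}{|\DIFF F|}(x)$. It is part of the statement that the restriction of $\varphi$ to $\bar F(x)+V(x)$ is differentiable at $\bar F(x)$, for $|\DIFF F|$-a.e.\ $x\notin J_F$.

Brena and Gigli (\cite{BG}) derived this differentiability from the closability theorem of Alberti, Bate and Marchese (\cite{ABM}), and in this way extended \eqref{intro1} and \eqref{intro2} to $\RCD(K,N)$ spaces with $N<\infty$. Their proof needs finite dimension for the $C^1$ formula of \cite{BGBV}, which rests on the structure theory of sets of finite perimeter, and for the charts that make $F$ injective. On $\RCD(K,\infty)$ spaces the polar vector $\nu_F$ of $\DIFF F$ is available (\cite{BGBV}), and on general spaces there are calculus rules for continuous scalar $\BV$ functions (\cite{LVM}). To our knowledge, no chain rule for discontinuous vector valued maps was known in either setting.
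\medskip

In this note we remove all assumptions on the space. Vector fields are replaced by bounded derivations $b$ with bounded divergence (\cite{DiM}), and $\DIFF_bf$ denotes the distributional derivative of $f$ along $b$. Our first result is the following (Theorem \ref{general}).

\begin{thm*}
Let $(\XX,\dist,\mass)$ be a metric measure space, $F\in\BV(\XX)^m$ and $\lambda:=\sum_i|\DIFF F_i|$. There exist a map $\bar F:\XX\to\RR^m$, subspaces $V(x)\subseteq\RR^m$ and, for every $b$, vectors $w_b(x)\in V(x)$ and signed measures $\mu^b_x$ such that, for every $\varphi\in\LIP(\RR^m)$,
$$
\frac{\mathrm d\DIFF_b(\varphi\circ F)}{\mathrm d\lambda}(x)=\nabla_{V(x)}\varphi(\bar F(x))\cdot w_b(x)+\int\big(\varphi(y)-\varphi(\bar F(x))\big)\dd\mu^b_x(y)\qquad\text{for $\lambda$-a.e.\ }x.
$$
In particular, the differential appearing in the formula exists $\lambda$-a.e.
\end{thm*}

This has the shape of a first order L\'evy--Khintchine formula, and in general it cannot be simplified: there may be a continuum of jump values, and the two terms may live on the same set (Example \ref{book}). On doubling spaces with a Poincar\'e inequality the two terms are mutually singular and the integral is a finite sum (Proposition \ref{PI}).

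We then determine the spaces on which the Euclidean form \eqref{intro1}--\eqref{intro2} is valid (Theorem \ref{character}). They are exactly those where
\begin{equation}\label{cancel}
\big|\DIFF|f|\big|=\big|\,|\DIFF f_+|-|\DIFF f_-|\,\big|\qquad\text{for every }f\in\BV(\XX).
\end{equation}
Here $f_\pm$ are the positive and negative parts of $f$, and the right hand side is the total variation of a signed measure. On $\RCD(K,\infty)$ spaces \eqref{cancel} follows from the parallelogram law, and we obtain the main theorem of \cite{BG} for $N=\infty$ (Theorem \ref{rcd}). We write $\heat_t$ for the heat flow.

\begin{thm*}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,\infty)$ space and $F\in\BV(\XX)^m$. There exist $F^l,F^r:\XX\to\RR^m$ such that $\heat_t(\psi\circ F)\to\frac12(\psi(F^l)+\psi(F^r))$ in $L^1(|\DIFF F|)$ as $t\searrow0$, for every $\psi\in C_b(\RR^m)$. Set $J_F:=\{F^l\ne F^r\}$, and $\bar F:=F^l=F^r$ outside $J_F$. Then, for every Lipschitz map $\varphi$,
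\begin{align*}
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres(\XX\setminus J_F)&=\nabla_V\varphi(\bar F)\,\nu_F|\DIFF F|\mres(\XX\setminus J_F),\\
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres J_F&=\frac{\varphi(F^r)-\varphi(F^l)}{|F^r-F^l|}\,\nu_F^J|\DIFF F|\mres J_F,
\end{align*}
where $V$ is the range of $\nu_F$ and $\nu^J_F$ is a unit vector field independent of $\varphi$.
\end{thm*}

Let us describe the idea, for bounded $F$. Approximate $F_i$ by Lipschitz functions $f_n$ and let $\bar F_i$ be a weak$^*$ limit of $f_n$ in $L^\infty(\lambda)$. Passing to the limit in the Leibniz rule for the product of $f_n$ and $\varphi\circ F$ gives
$$
\big|\DIFF_b\big(F_i\,\varphi(F)\big)-\bar F_i\,\DIFF_b(\varphi\circ F)\big|\le\|b\|\,\|\varphi\|_\infty|\DIFF F_i|.
$$
No derivative of $\varphi$ appears on the right. Now freeze $x$, and regard the density of $\DIFF_b(\varphi\circ F)$ at $x$ as a distribution acting on $\varphi$. The estimate says that this distribution becomes a measure once multiplied by $y_i-\bar F_i(x)$. It is therefore a derivative at $\bar F(x)$ plus an integral of increments, which is the formula for smooth $\varphi$. To reach Lipschitz $\varphi$ we use closability, an idea that we take from \cite{BG}. The charts of \cite{BG} are replaced by a localization to arbitrary Borel sets.
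\medskip

Some further earlier work is close to ours. Weak$^*$ limits of regularizations were used in Leibniz rules by Ambrosio and Figalli (\cite{AF}), who proved that on Wiener spaces the semigroup applied to a set of finite perimeter tends to $1/2$ on its boundary. Proposition \ref{half} is the counterpart of this fact on $\RCD(K,\infty)$ spaces; for the finite dimensional theory see \cite{BPS}. Jump sets and a chain rule on Wiener spaces are studied in \cite{AMP15}. On doubling spaces with a Poincar\'e inequality, the bound on the number of jump values is known (see \cite{CKS}), and a sharper version of item $ii)$ of Theorem \ref{general} is in \cite{Lah}. Condition \eqref{cancel} is in the spirit of the two-sidedness property of \cite{BPR}.

As in \cite{ADM,BG}, the target of $F$ is finite dimensional. For $N=\infty$ we make no claim about averages on balls or about rectifiability of $J_F$.

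\section{Preliminaries}
A metric measure space is a complete and separable metric space with a Borel measure that is finite on bounded sets. The subscripts $b$ and $bs$ on function spaces mean bounded and with bounded support, and $\lip_a$ is the asymptotic Lipschitz constant. Narrow convergence is in duality with $C_b$.

The space $\BV(\XX)$ and the total variation $|\DIFF f|$ are defined by relaxation, as in \cite{Mir}, and $\Per(E,\cdot):=|\DIFF\chi_E|$. We write $f\in\BV_{loc}(\XX)$ if $\eta f\in\BV(\XX)$ for every $\eta\in\LIP_{bs}(\XX)$. All the derivatives below are local on open sets, so they extend to $\BV_{loc}(\XX)$. We freely use lower semicontinuity on open sets, the fact that bounded $\BV$ functions form an algebra, the bound $|\DIFF(\varphi\circ F)|\le\Lip(\varphi)\sum_i|\DIFF F_i|$, and the coarea formula $|\DIFF f|=\int_\RR\Per(\{f>s\},\cdot)\dd s$.

By a \emph{derivation} we always mean a linear map $b:\LIP_{bs}(\XX)\to L^\infty(\mass)$ satisfying the Leibniz rule and such that, for some constant $C$ and some $\dive b\in L^\infty(\mass)$,
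$$
|b(f)|\le C\,\lip_a f\quad\mass\text{-a.e.},\qquad\int b(f)\dd\mass=-\int f\dive b\dd\mass\qquad\text{for every }f\in\LIP_{bs}(\XX).
$$
The least $C$ is denoted by $\|b\|$. Derivations extend to $\LIP(\XX)$ by locality, and $\dive(\eta b)=\eta\dive b+b(\eta)$. We use two results on the equivalence of the definitions of $\BV$ (\cite{DiM}, building on \cite{ADiM}; see also \cite{APS}). For every $f\in\BV(\XX)$:
\begin{gather}
\text{there exist $f_n\in\LIP_{bs}(\XX)$ with $f_n\to f$ in $L^1(\mass)$ and $(\lip_af_n)\mass\to|\DIFF f|$ narrowly,}\label{approx}\\
|\DIFF f|(\XX)=\sup\Big\{-\int f\dive b\dd\mass:\ \|b\|\le1\Big\}.\label{dual0}
\end{gather}
By \eqref{approx}, there is a unique signed measure $\DIFF_bf$ with $|\DIFF_bf|\le\|b\||\DIFF f|$ and
\begin{equation}\label{parts}
\int\eta\dd\DIFF_bf=-\int f\dive(\eta b)\dd\mass\qquad\text{for every }\eta\in\LIP_{bs}(\XX).
\end{equation}
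If $f$ is Lipschitz then $\DIFF_bf=b(f)\mass$. Along a maximizing sequence in \eqref{dual0}, the densities of $\DIFF_{b_k}f$ tend to $1$ in $L^1(|\DIFF f|)$. Hence, in the lattice of measures,
\begin{equation}\label{dual}
|\DIFF f|=\sup_k|\DIFF_{b_k}f|\qquad\text{for some sequence with }\|b_k\|\le1.
\end{equation}

Given $F\in\BV(\XX)^m$ we set $\lambda:=\sum_i|\DIFF F_i|$, and we describe the derivatives of compositions pointwise as follows. Call a ball of $\RR^m$ rational if its center and radius are. Fix a countable $\mathbb Q$-linear subspace $\mathcal S\subseteq C^1_c(\RR^m)$ such that, for every rational open ball $B$, the non-negative elements of $\mathcal S\cap C_c^1(B)$ are $C^1$-dense among those of $C^1_c(B)$. Choose Borel densities for $\varphi\in\mathcal S$, set them to zero on a negligible set, and extend by continuity. This gives seminorms $N_x$ and linear functionals $T^b_x$ on $C^1_c(\RR^m)$, Borel in $x$, with
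\begin{equation}\label{fibres}
|\DIFF(\varphi\circ F)|=N_\cdot(\varphi)\lambda,\qquad\DIFF_b(\varphi\circ F)=T^b_\cdot(\varphi)\lambda,\qquad|T^b_x(\varphi)|\le\|b\|N_x(\varphi)\le\|b\|\Lip(\varphi).
\end{equation}
A relation between these objects that holds $\lambda$-a.e.\ for each $\varphi$, and is stable under $C^1$ convergence with supports in a fixed ball, holds $\lambda$-a.e.\ for all $\varphi$ at once. We use this without further mention.

We let $S_x$ be the support of $N_x$, that is, the set of those $y$ such that $N_x$ does not vanish on $C_c^1(B)$ for any ball $B\ni y$. By a partition of unity, $N_x(\varphi)=0$ if the support of $\varphi$ misses $S_x$.
\medskip

Assume now that $\XX$ is $\RCD(K,\infty)$. Let $\TestF(\XX)$ be the space of bounded Lipschitz $g\in D(\Delta)$ with $\Delta g\in H^{1,2}(\XX)\cap L^\infty(\mass)$. The capacitary tangent module $L^0_\capa(T\XX)$ of \cite{DGP} is a Hilbert module generated by the gradients of these functions. Hence, for a finite measure $\sigma\ll\capa$,
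\begin{equation}\label{generate}
\xi\cdot\nabla g=0\ \ \sigma\text{-a.e.\ for every }g\in\TestF(\XX)\qquad\Longrightarrow\qquad\xi=0\ \ \sigma\text{-a.e.}
\end{equation}
Each $g\in\TestF(\XX)$ defines a derivation $b_g(f):=\nabla f\cdot\nabla g$. For $F\in\BV(\XX)^m$, let $|\DIFF F|$ be the total variation defined in \cite{BGBV}, which is comparable to $\lambda$. The Gauss--Green formula of \cite{BGBV}, valid for $N=\infty$, gives $|\DIFF F|\ll\capa$ and a field $\nu_F\in L^0_\capa(T\XX)^m$, with $|\nu_F|=1$ $|\DIFF F|$-a.e., such that
\begin{equation}\label{GG}
\DIFF_{b_g}F_i=\nu_{F,i}\cdot\nabla g\,|\DIFF F|\qquad\text{for every }g\in\TestF(\XX),\ i=1,\dots,m.
\end{equation}
By \eqref{generate}, $f\mapsto\nu_f|\DIFF f|$ is linear and the components of $\nu_F|\DIFF F|$ are $\nu_{F_i}|\DIFF F_i|$.

The heat flow preserves mass. For bounded $u$ we use the Lipschitz representative $\heat_tu(x)=\int u\dd\heat_t\delta_x$, where $\heat_t\delta_x\ll\mass$ is a probability measure (\cite{AGS,AGMR}). We have $|\DIFF f|\le|\nabla f|\mass$ for $f\in H^{1,2}(\XX)$, by the definition of the Cheeger energy, and $|\nabla\heat_tf|\le e^{-Kt}\heat_t|\nabla f|$ by \cite{Sav}. Applying the latter to a truncation of the sequence in \eqref{approx}, we get
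\begin{equation}\label{BE}
|\DIFF\heat_tu|(\XX)\le\int|\nabla\heat_tu|\dd\mass\le e^{-Kt}|\DIFF u|(\XX)\qquad\text{for }u\in\BV(\XX)\cap L^\infty(\mass).
\end{equation}
Finally, let $I:=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function. Then $I$ is symmetric about $1/2$, and
$$
I(0)=I(1)=0,\qquad II''=-1,\qquad\max I=I(1/2)=\frac1{\sqrt{2\pi}},\qquad\int_0^1I=\frac1{2\sqrt\pi}.
$$
The Bakry--Ledoux inequality (\cite{BL}), proved on $\RCD(K,\infty)$ spaces in \cite[Proposition 3.1]{DPM}, implies that for $u\in L^2(\mass)$ with $0\le u\le1$
\begin{equation}\label{BL}
c(t)|\nabla\heat_tu|\le I(\heat_tu)\quad\mass\text{-a.e.},\qquad\text{where }c(t)^2:=\int_0^t2e^{2Ks}\dd s.
\end{equation}

\section{Differentiability of Lipschitz functions}
A function $\varphi\in\LIP(\RR^m)$ is differentiable at $y$ with respect to a subspace $V\in\Gr(\RR^m)$ if, for some vector $\nabla_V\varphi(y)\in V$, we have $\varphi(y+v)=\varphi(y)+\nabla_V\varphi(y)\cdot v+o(|v|)$ for $v\in V$. We write $\varphi_k\wto\varphi$ if the $\varphi_k$ are equi-Lipschitz and converge pointwise to $\varphi$.

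The next statement collects \cite[Theorem 1.1]{AM} and \cite[Theorem 1.1]{ABM}, the latter in the form recorded in \cite[Theorem 1]{BG}.

\begin{thm}\label{AMthm}
For every finite measure $\sigma$ on $\RR^m$ there is a Borel map $V(\sigma,\cdot):\RR^m\to\Gr(\RR^m)$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item Every Lipschitz function is differentiable at $\sigma$-a.e.\ $y$ with respect to $V(\sigma,y)$.
\item Let $v\in L^\infty(\sigma)^m$. Assume that $\nabla\varphi_k\cdot v$ converges weakly$^*$ in $L^\infty(\sigma)$ whenever the functions $\varphi_k\in C^1(\RR^m)$ are equi-bounded and $\varphi_k\wto\varphi$. Then $v\in V(\sigma,\cdot)$ $\sigma$-a.e., and the limit is $\nabla_{V(\sigma,\cdot)}\varphi\cdot v$.
\end{enumerate}
\end{thm}

We transfer this to $\XX$ through a map that need not be injective.

\begin{lem}\label{transfer}
Let $\lambda$ be a finite measure on $\XX$, let $G:\XX\to\RR^m$ be Borel and let $w\in L^\infty(\lambda)^m$. Let $L:\LIP(\RR^m)\to L^\infty(\lambda)$ be such that $L(\varphi)=\nabla\varphi(G)\cdot w$ for $\varphi\in C^1_c(\RR^m)$, and $L(\varphi_k)\to L(\varphi)$ weakly$^*$ whenever $\varphi_k\wto\varphi$. Set $W(x):=V(G_*\lambda,G(x))$. Then $w\in W$ $\lambda$-a.e., and $L(\varphi)=\nabla_W\varphi(G)\cdot w$ for every $\varphi\in\LIP(\RR^m)$.
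\end{lem}
\begin{proof}
Multiplying by cut-off functions, we see that $L(\varphi)=\nabla\varphi(G)\cdot w$ for every Lipschitz $\varphi$ of class $C^1$. Let $\sigma:=G_*\lambda$. For a Borel set $A\subseteq\XX$ define $v_A\in L^\infty(\sigma)^m$ by $v_A\sigma=G_*(\chi_Aw\lambda)$. If $\varphi_k$ is as in item $ii)$ of Theorem \ref{AMthm} and $g\in L^1(\sigma)$, then
\begin{equation}\label{closable}
\int g\,\nabla\varphi_k\cdot v_A\dd\sigma=\int_Ag(G)L(\varphi_k)\dd\lambda\longrightarrow\int_Ag(G)L(\varphi)\dd\lambda.
\end{equation}
Hence $v_A\in V(\sigma,\cdot)$ $\sigma$-a.e. If $Q(y)$ is the orthogonal projection onto $V(\sigma,y)^\perp$, it follows that $\int_AQ(G)w\dd\lambda=\int Qv_A\dd\sigma=0$. Since $A$ is arbitrary, $w\in W$ $\lambda$-a.e.

For bounded $\varphi$, apply \eqref{closable} with $g=1$ to the mollifications of $\varphi$. By Theorem \ref{AMthm},
$$
\int_AL(\varphi)\dd\lambda=\int\nabla_{V(\sigma,\cdot)}\varphi\cdot v_A\dd\sigma=\int_A\nabla_W\varphi(G)\cdot w\dd\lambda,
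$$
which is the claim. The unbounded case follows by truncation.
\end{proof}

\section{Technical results}
We begin with the estimate announced in the introduction.

\begin{lem}\label{leibniz}
Let $u_n\in\LIP_b(\XX)$ be equi-bounded and converge to $u\in\BV_{loc}(\XX)$ in $L^1$ on bounded sets. Assume that $|\DIFF u_n|\le\kappa_n$, where the finite measures $\kappa_n$ converge narrowly to $\kappa$. Assume also that $u_n\to\hat u$ weakly$^*$ in $L^\infty(\lambda)$, for a finite measure $\lambda$. Then, for every derivation $b$ and every bounded $g\in\BV_{loc}(\XX)$ with $|\DIFF g|\ll\lambda$,
$$
|\DIFF_b(ug)-\hat u\,\DIFF_bg|\le\|b\|\,\|g\|_\infty\,\kappa.
$$
\end{lem}
\begin{proof}
Let $\eta\in\LIP_{bs}(\XX)$. We use $\eta u_n$ as a test function in \eqref{parts}. Since $\dive(\eta u_nb)=u_n\dive(\eta b)+\eta\,b(u_n)$ and $|b(u_n)|\mass=|\DIFF_bu_n|\le\|b\|\kappa_n$, we get
$$
\Big|-\int u_ng\dive(\eta b)\dd\mass-\int\eta u_n\dd\DIFF_bg\Big|=\Big|\int g\eta\,b(u_n)\dd\mass\Big|\le\|b\|\|g\|_\infty\int|\eta|\dd\kappa_n.
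$$
Let $n\to\infty$ and use the arbitrariness of $\eta$.
\end{proof}

The next lemma identifies the distributions that satisfy an estimate of this kind.

\begin{lem}\label{euclid}
Let $T$ be a linear functional on $C^1_c(\RR^m)$ with $|T(\varphi)|\le C\,\Lip(\varphi)$. Assume that, for some $p\in\RR^m$ and $c_1,\dots,c_m\ge0$,
\begin{equation}\label{hyp}
\big|T\big((y_i-p_i)\varphi\big)\big|\le c_i\|\varphi\|_\infty\qquad\text{for every }\varphi\in C^1_c(\RR^m),\ i=1,\dots,m.
\end{equation}
Then there exist $w\in\RR^m$ and a signed Radon measure $\mu$ on $\RR^m\setminus\{p\}$ such that
\begin{equation}\label{LK}
T(\varphi)=\nabla\varphi(p)\cdot w+\int\big(\varphi(y)-\varphi(p)\big)\dd\mu(y),\qquad|w|+\int|y-p|\dd|\mu|\le\sum_ic_i.
\end{equation}
Moreover:
\begin{enumerate}[label=\roman*)]
\item If $(p',w',\mu')$ also represents $T$, with $\int|y-p'|\dd|\mu'|<\infty$, then $w'=w$, and $p'=p$ unless $w=0$. The two integral terms agree for every $\varphi\in\LIP(\RR^m)$.
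\item If $\psi\in C^1(\RR^m)$ and $a\in\RR$ satisfy $|T(\psi\varphi)-aT(\varphi)|\le C'\|\varphi\|_\infty$ for every $\varphi\in C^1_c(\RR^m)$, then $a=\psi(p)$ unless $w=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{hyp}, $\rho_i:=(y_i-p_i)T$ is a measure of mass at most $c_i$. Let $\rho:=(\rho_1,\dots,\rho_m)$ and define
\begin{equation}\label{wmu}
w:=\rho(\{p\}),\qquad\mu:=\frac{y-p}{|y-p|^2}\cdot\rho\quad\text{on }\RR^m\setminus\{p\}.
\end{equation}
Since $(y_j-p_j)\rho_i=(y_i-p_i)\rho_j$, we have $\rho=w\delta_p+(y-p)\mu$. This gives the bound in \eqref{LK}.

For $\varphi\in C_c^\infty(\RR^m)$ set $\alpha(y):=\int_0^1\nabla\varphi(p+t(y-p))\dd t$, so that $\varphi=\varphi(p)+\alpha\cdot(y-p)$ and $\alpha(p)=\nabla\varphi(p)$. Let $\zeta_R\in C_c^\infty(\RR^m,[0,1])$ be equal to $1$ on $B_R(0)$, with $\Lip(\zeta_R)\le2/R$. For large $R$,
$$
T(\varphi)=T(\zeta_R\varphi)=\varphi(p)T(\zeta_R)+\int\zeta_R\,\alpha\cdot\mathrm d\rho.
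$$
As $R\to\infty$ we have $T(\zeta_R)\to0$, so $T(\varphi)=\int\alpha\cdot\mathrm d\rho$. This is \eqref{LK}, which extends to $C^1_c(\RR^m)$ by density.

Now take $z,e\in\RR^m$ and $\theta\in C^1_c(\RR^m)$ with $\theta(0)=0$ and $\nabla\theta(0)=e$, and set $\theta_k(y):=k^{-1}\theta(k(y-z))$. For $\psi\in C^1(\RR^m)$, the functions $\psi\theta_k$ are equi-Lipschitz and tend to $0$ uniformly. By \eqref{LK} and dominated convergence, $T(\psi\theta_k)$ tends to $\psi(p)\,e\cdot w$ if $z=p$, and to $0$ otherwise. This proves $ii)$ and the claims on $w'$ and $p'$ in $i)$. The integral terms then agree on $C^1_c(\RR^m)$, hence on $\LIP(\RR^m)$ by dominated convergence.
\end{proof}

The last result of this section serves only to identify the jump values on $\RCD(K,\infty)$ spaces.

\begin{prop}\label{half}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,\infty)$ space and let $E$ be a set of finite perimeter such that $E$ or its complement has finite measure. Then $\heat_t\chi_E\to1/2$ in $L^1(\Per(E,\cdot))$ as $t\searrow0$.
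\end{prop}
\begin{proof}
Since $\heat_t1=1$, we can assume $\mass(E)<\infty$. Set $a_t:=\heat_t\chi_E$ and $P:=\Per(E,\XX)$, and note that $c(t)\sim\sqrt{2t}$ as $t\searrow0$.

We first show that \eqref{BL} is asymptotically an equality. For $\varepsilon\in(0,1/2)$ let $I_\varepsilon(r):=I(\varepsilon+(1-2\varepsilon)r)-I(\varepsilon)$. This function is smooth and non-negative on $[0,1]$, vanishes at $0$ and $1$, and satisfies $0\le-I_\varepsilon''I\le1$. The linear part of $I_\varepsilon$ at $0$ does not contribute to the derivative below, because mass is preserved. Thus, by \eqref{BL} and \eqref{BE},
$$
\frac{\mathrm d}{\mathrm dt}\int I_\varepsilon(a_t)\dd\mass=-\int I_\varepsilon''(a_t)|\nabla a_t|^2\dd\mass\le\frac1{c(t)}\int|\nabla a_t|\dd\mass\le\frac{e^{-Kt}}{c(t)}P.
$$
Integrating from $0$ and using Fatou's lemma as $\varepsilon\searrow0$, we obtain $\int I(a_t)\dd\mass\le(1+o(1))c(t)P$. On the other hand, $\liminf_t\int|\nabla a_t|\dd\mass\ge P$ by lower semicontinuity. Therefore the non-negative function $I(a_t)/c(t)-|\nabla a_t|$ tends to $0$ in $L^1(\mass)$. Multiplying it by $c(t)|\nabla a_t|\le I(1/2)$, we get
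\begin{equation}\label{lower}
\liminf_{t\searrow0}c(t)\int|\nabla a_t|^2\dd\mass=\liminf_{t\searrow0}\int I(a_t)|\nabla a_t|\dd\mass\ge\frac P{2\sqrt\pi}.
\end{equation}
The inequality is lower semicontinuity applied to $\Psi(a_t)\to\Psi(1)\chi_E$, where $\Psi(r):=\int_0^rI$.

Next, take $f_n$ as in \eqref{approx} for $\chi_E$, truncated to $[0,1]$. By \eqref{BL} and the continuity of $a_{2t}$,
$$
\int|\nabla a_t|^2\dd\mass=-\int\chi_E\,\Delta a_{2t}\dd\mass=\lim_n\int\nabla f_n\cdot\nabla a_{2t}\dd\mass\le\frac1{c(2t)}\int I(a_{2t})\dd\Per(E,\cdot).
$$
Since $c(2t)/c(t)\to\sqrt2$, \eqref{lower} gives $\liminf_t\int I(a_{2t})\dd\Per(E,\cdot)\ge P/\sqrt{2\pi}=I(1/2)P$. As $1/2$ is the only maximum point of $I$, the conclusion follows.
\end{proof}

\section{Main results}
We state the results for $F\in\BV(\XX)^m$. If $F\in\BV_{loc}(\XX)^m$, one applies them to $\eta_kF$, where $\eta_k\in\LIP_{bs}(\XX)$ equals $1$ on $B_k(x_0)$, and uses the resulting objects on $B_k(x_0)\setminus B_{k-1}(x_0)$. The convergence in Theorem \ref{rcd} then holds on bounded sets, because $\heat_t\delta_x\to\delta_x$ narrowly. A vector valued $\varphi$ is treated componentwise.

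\begin{thm}\label{general}
Let $(\XX,\dist,\mass)$ be a metric measure space, $F\in\BV(\XX)^m$ and $\lambda=\sum_i|\DIFF F_i|$. There exist Borel maps $\bar F:\XX\to\RR^m$ and $V:\XX\to\Gr(\RR^m)$ and, for every derivation $b$, a Borel map $w_b:\XX\to\RR^m$ and a Borel family of signed Radon measures $\mu^b_x$ on $\RR^m\setminus\{\bar F(x)\}$, with
$$
w_b(x)\in V(x),\qquad|w_b(x)|+\int|y-\bar F(x)|\dd|\mu_x^b|(y)\le\|b\|\qquad\text{for $\lambda$-a.e.\ }x,
$$
such that the following holds. Every $\varphi\in\LIP(\RR^m)$ is differentiable at $\bar F(x)$ with respect to $V(x)$ for $\lambda$-a.e.\ $x$, and
\begin{equation}\label{main}
\DIFF_b(\varphi\circ F)=\Big(\nabla_V\varphi(\bar F)\cdot w_b+\int\big(\varphi(y)-\varphi(\bar F)\big)\dd\mu^b(y)\Big)\lambda.
\end{equation}
We take for $V$ the smallest field of subspaces containing each $w_b$ $\lambda$-a.e. Moreover:
\begin{enumerate}[label=\roman*)]
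\item The maps $w_b$ and $V$, the two terms in \eqref{main} and the restriction of $\bar F$ to $\{V\ne\{0\}\}$ are uniquely determined $\lambda$-a.e.
\item Let $\psi\in C^1_c(\RR^m)$ and $u:=\psi\circ F$. If $u_n\in\LIP_b(\XX)$ are equi-bounded, converge to $u$ in $L^1$ on bounded sets and satisfy $|\DIFF u_n|(\XX)\to|\DIFF u|(\XX)$, then $u_n\to\psi(\bar F)$ in $L^2(\lambda\mres\{V\ne\{0\}\})$.
\end{enumerate}
\end{thm}
\begin{proof}
We first define $\bar F$. Let $f_{i,n}$ be given by \eqref{approx} for $F_i$. For $R\in\mathbb N$, let $\beta_R:\RR\to\RR$ be smooth, bounded, $1$-Lipschitz and equal to the identity on $[-R,R]$. Up to a subsequence, $\beta_R\circ f_{i,n}$ converges weakly$^*$ in $L^\infty(\lambda)$ to a Borel function $\hat u_{i,R}$, for all $i$ and $R$. We set $\bar F_i:=\limsup_R\hat u_{i,R}$ where this is finite, and $\bar F_i:=0$ elsewhere. This choice does not depend on any derivation.

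Fix $b$ and write $|\DIFF F_i|=\vartheta_i\lambda$, so that $\sum_i\vartheta_i=1$. Apply Lemma \ref{leibniz} with $u_n=\beta_R\circ f_{i,n}$, $\kappa_n=(\lip_af_{i,n})\mass$ and $g=\varphi\circ F$. For $\lambda$-a.e.\ $x$ we obtain
$$
\big|T^b_x\big(\beta_R(y_i)\varphi\big)-\hat u_{i,R}(x)T^b_x(\varphi)\big|\le\|b\|\vartheta_i(x)\|\varphi\|_\infty\qquad\text{for all }\varphi\in C^1_c(\RR^m),\ i,\ R.
$$
For fixed $\varphi$ and large $R$ we have $\beta_R(y_i)\varphi=y_i\varphi$. Hence, if $T^b_x\ne0$, the sequence $R\mapsto\hat u_{i,R}(x)$ is bounded, and along a subsequence it tends to $\bar F_i(x)$. Thus $T^b_x$ satisfies \eqref{hyp} with $p=\bar F(x)$ and $c_i=\|b\|\vartheta_i(x)$. The same is trivially true if $T^b_x=0$. Lemma \ref{euclid} now provides $w_b(x)$ and $\mu^b_x$, with the stated bound, and they are Borel in $x$ by \eqref{wmu}. This proves \eqref{main} for $\varphi\in C^1_c(\RR^m)$, with $\nabla\varphi$ in place of $\nabla_V\varphi$.

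To define $V$, choose a countable family $\mathcal B$ of derivations maximizing $\int\dim\operatorname{span}\{w_b:b\in\mathcal B\}\dd\lambda$. It exists because a countable union of countable families is countable. Then $V:=\operatorname{span}\{w_b:b\in\mathcal B\}$ contains each $w_b$ $\lambda$-a.e., and is the smallest such field.

For $\varphi\in\LIP(\RR^m)$ set
$$
L_b(\varphi):=\frac{\mathrm d\DIFF_b(\varphi\circ F)}{\mathrm d\lambda}-\int\big(\varphi(y)-\varphi(\bar F)\big)\dd\mu^b(y).
$$
Both terms are bounded by $\|b\|\Lip(\varphi)$. Let $\varphi_k\wto\varphi$. Then $\varphi_k\circ F\to\varphi\circ F$ in $L^1$ on bounded sets, so the first term converges weakly$^*$ in $L^\infty(\lambda)$, by \eqref{parts} and the density of $\LIP_{bs}(\XX)$ in $L^1(\lambda)$. The second term converges $\lambda$-a.e., by dominated convergence. Therefore Lemma \ref{transfer} applies with $G=\bar F$. The field $W$ of that lemma does not depend on $b$, so $V\subseteq W$ $\lambda$-a.e. The differentiability of $\varphi$ follows from item $i)$ of Theorem \ref{AMthm}, and $L_b(\varphi)=\nabla_V\varphi(\bar F)\cdot w_b$ is \eqref{main}.

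Item $i)$ follows from item $i)$ of Lemma \ref{euclid}. For item $ii)$, lower semicontinuity on open sets and convergence of the masses give $|\DIFF u_n|\to|\DIFF u|$ narrowly. Moreover, $|\DIFF(u_n^2)|\le C|\DIFF u_n|$. Let $\hat u$ and $\hat v$ be weak$^*$ limits in $L^\infty(\lambda)$ of $u_n$ and $u_n^2$ along a subsequence. By Lemma \ref{leibniz} and item $ii)$ of Lemma \ref{euclid}, $\hat u=\psi(\bar F)$ and $\hat v=\psi(\bar F)^2$ $\lambda$-a.e.\ on $\{w_b\ne0\}$, for every $b\in\mathcal B$. Since weak convergence of $u_n$ and $u_n^2$ to these limits implies strong convergence in $L^2$, we are done.
\end{proof}

The following example shows that \eqref{main} is the best one can say on a general space.

\begin{ex}\label{book}
Let $Z\subseteq[0,1]$ be the Cantor set with its usual probability measure $\kappa$, and let
$$
\XX:=\{(s,r,rz):s\in\RR,\ r\in[0,1],\ z\in Z\}\subseteq\RR^3
$$
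with the Euclidean distance. Let $\mass$ be the image of $\mathrm ds\dd r\dd\kappa(z)$, plus $\HH^1$ on the line $\ell:=\{r=0\}$. Given $e\in\RR^m$ and $Y\in L^1(\kappa)^m$, set $F:=se$ on $\ell$ and $F:=Y(z)$ elsewhere. Take locally constant maps $Y_n\to Y$ in $L^1(\kappa)$ and $\tau_n:=(nr-1)_+\wedge1$. The locally Lipschitz maps $(1-\tau_n)se+\tau_nY_n(z)$ show that $F\in\BV_{loc}(\XX)^m$.

Let $b:=\partial_s$ on $\ell$ and $b:=(1-r)\partial_r$ elsewhere, the latter derivative being taken at fixed $s$ and $z$. Then $\dive b$ equals $1$ on $\ell$ and $-1$ elsewhere, and \eqref{parts} gives
$$
\DIFF_b(\varphi\circ F)=\Big(\frac{\mathrm d}{\mathrm ds}\varphi(se)+\int\big(\varphi(y)-\varphi(se)\big)\dd Y_*\kappa(y)\Big)\HH^1\mres\ell.
$$
Both terms are carried by $\ell$, and $Y_*\kappa$ can be any probability measure with finite first moment.
\end{ex}

Under assumptions on the space, \eqref{main} simplifies because the sets $S_x$ defined after \eqref{fibres} are small. We record the mechanism.

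\begin{lem}\label{supports}
In the setting of Theorem \ref{general}, $S_x\ne\emptyset$ for $\lambda$-a.e.\ $x$. Moreover, let $A\subseteq\XX$ be Borel.
\begin{enumerate}[label=\roman*)]
\item If $S_x$ is a single point for $x\in A$, then $\lambda$-a.e.\ on $A$ this point is $\bar F(x)$, $V\ne\{0\}$ and the integral in \eqref{main} vanishes. In particular, $\DIFF_bF\mres A=w_b\lambda\mres A$.
\item If $S_x$ is finite and $T^b_x$ is a measure for $x\in A$, then $\lambda$-a.e.\ on $A$ we have $w_b=0$ and the integral in \eqref{main} equals $\sum_{y\in S_x}T^b_x(\{y\})\varphi(y)$. The coefficients of this sum add up to zero.
\end{enumerate}
\end{lem}
\begin{proof}
The distribution $T^b_x$ has order at most one and is supported in $S_x$. If $S_x$ is finite, it is a combination of Dirac masses and of their first derivatives. Testing with the cut-off functions $\zeta_R$, we see that the coefficients of the Dirac masses add up to zero. We compare this representation with \eqref{main} by item $i)$ of Lemma \ref{euclid}. This gives $ii)$. It also shows that, where $S_x$ has at most one point, the integral term vanishes and $S_x=\{\bar F(x)\}$ unless $w_b(x)=0$. Taking $\varphi$ linear, we get $\DIFF_bF=w_b\lambda$ on that set. By \eqref{dual}, $V\ne\{0\}$ $\lambda$-a.e.\ there, and the remaining claims follow.
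\end{proof}

\begin{prop}\label{PI}
In Theorem \ref{general}, assume that $\mass$ is doubling and that $\XX$ supports a weak $(1,1)$-Poincar\'e inequality. Let $J$ be the set where the approximate lower and upper limits of some $F_i$ differ. Then, $\lambda$-a.e.\ outside $J$, $\bar F$ is the approximate limit of $F$ and the integral in \eqref{main} vanishes. On $J$, $\lambda$-a.e., $w_b=0$ and the integral is a linear combination of the values of $\varphi$ on $S_x$. The cardinality of $S_x$ is bounded by a constant depending only on $\XX$.
\end{prop}
\begin{proof}
Let $\HH^h$ be the codimension one Hausdorff measure. By \cite{Amb,AMP04} there are $\gamma,C>0$ such that, for every set $E$ of finite perimeter, $\Per(E,\cdot)\le C\HH^h$ and $\Per(E,\cdot)$ is concentrated on the points where $E$ has lower density at least $\gamma$. Moreover, $\HH^h\mres J$ is $\sigma$-finite.

Let $B$ be a rational ball and $0\le\varphi\in C^1_c(B)$. By coarea, $|\DIFF(\varphi\circ F)|$ is concentrated on the points where $F^{-1}(B)$ has lower density at least $\gamma$. Hence, for $\lambda$-a.e.\ $x$, this density bound holds at $x$ for every $B$ that meets $S_x$. So $S_x$ has at most $1/\gamma$ points and, if $x\notin J$, its only point is the approximate limit of $F$. Coarea also gives $|\DIFF(\varphi\circ F)|\le C\|\varphi\|_\infty\HH^h$ and $\lambda\ll\HH^h$. Thus $T^b_x$ is a measure for $\lambda$-a.e.\ $x\in J$. We conclude by Lemma \ref{supports}.
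\end{proof}

We now characterize the spaces on which the Euclidean form of the chain rule holds.

\begin{thm}\label{character}
For a metric measure space $(\XX,\dist,\mass)$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item Condition \eqref{cancel} holds.
\item For every $m$ and every $F\in\BV(\XX)^m$ there exist Borel maps $F^l,F^r:\XX\to\RR^m$ and $V:\XX\to\Gr(\RR^m)$ with the following property. Set $J_F:=\{F^l\ne F^r\}$. For every $\varphi\in\LIP(\RR^m)$ and every derivation $b$, $\lambda$-a.e.\ outside $J_F$ the density of $\DIFF_bF$ belongs to $V$ and $\varphi$ is differentiable at $F^l$ with respect to $V$, and
\begin{align}
\DIFF_b(\varphi\circ F)\mres(\XX\setminus J_F)&=\nabla_V\varphi(F^l)\cdot\DIFF_bF\mres(\XX\setminus J_F),\label{two1}\\
\DIFF_b(\varphi\circ F)\mres J_F&=\frac{\varphi(F^r)-\varphi(F^l)}{|F^r-F^l|^2}\,(F^r-F^l)\cdot\DIFF_bF\mres J_F.\label{two2}
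\end{align}
\item Item $ii)$ holds for $m=1$.
\end{enumerate}
In this case one can take $V$ as in Theorem \ref{general} and $\{F^l(x),F^r(x)\}=S_x$. With this choice, $F^l=\bar F$ and $V\ne\{0\}$ $\lambda$-a.e.\ outside $J_F$.
\end{thm}
\begin{proof}
Assume $i)$, which extends to $\BV_{loc}(\XX)$ by locality. Let $\varphi_1,\varphi_2\in C^1_c(\RR^m)$ be non-negative and supported in disjoint rational balls. The positive and negative parts of $(\varphi_1-\varphi_2)\circ F$ are $\varphi_1\circ F$ and $\varphi_2\circ F$. Hence, for $\lambda$-a.e.\ $x$ and all such pairs,
\begin{equation}\label{Ncancel}
N_x(\varphi_1+\varphi_2)=|N_x(\varphi_1)-N_x(\varphi_2)|.
\end{equation}
Fix such an $x$. Every element of $C^1_c(B)$ is a difference of non-negative ones, so every ball meeting $S_x$ contains the support of some $\varphi\ge0$ with $N_x(\varphi)=1$. Suppose that $S_x$ has three points, and choose such functions $\varphi_1,\varphi_2,\varphi_3$ in disjoint rational balls around them. By \eqref{Ncancel}, $N_x(\varphi_i+\varphi_j)=0$ for $i\ne j$. This is impossible, since
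$$
2\varphi_1=(\varphi_1+\varphi_2)+(\varphi_1+\varphi_3)-(\varphi_2+\varphi_3).
$$
So $S_x$ has one or two points for $\lambda$-a.e.\ $x$. For every rational ball $B$, the set $\{x:S_x\cap B\ne\emptyset\}$ is Borel. Therefore the first and the last point of $S_x$ in the lexicographic order define Borel maps $F^l$ and $F^r$. Outside $J_F$, all the claims follow from \eqref{main} and item $i)$ of Lemma \ref{supports}.

Let $x\in J_F$. Take disjoint rational balls $B^l\ni F^l(x)$ and $B^r\ni F^r(x)$, and $0\le\varphi_1\in C^1_c(B^r)$ with $N_x(\varphi_1)=1$. If $0\le\varphi\in C^1_c(B^l)$, then \eqref{Ncancel} gives $N_x(\varphi+N_x(\varphi)\varphi_1)=0$, so that
$$
T^b_x(\varphi)=-N_x(\varphi)\,T^b_x(\varphi_1).
$$
Thus $T^b_x$ has a sign on $B^l$, and hence is a measure there. The same holds on $B^r$. By item $ii)$ of Lemma \ref{supports}, there is a function $a_b$ such that $\DIFF_b(\varphi\circ F)=a_b\big(\varphi(F^r)-\varphi(F^l)\big)\lambda$ on $J_F$, for every Lipschitz $\varphi$. Taking $\varphi$ linear gives $\DIFF_bF=a_b(F^r-F^l)\lambda$ on $J_F$, and \eqref{two2} follows.

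Clearly $ii)$ implies $iii)$. Assume $iii)$ and let $f\in\BV(\XX)$. Then $\DIFF_b(\varphi\circ f)=c_\varphi\DIFF_bf$, where the function $c_\varphi$ does not depend on $b$, is linear in $\varphi$, and is non-negative when $\varphi$ is non-decreasing. By \eqref{dual}, $|\DIFF(\varphi\circ f)|=|c_\varphi||\DIFF f|$. Let $c_+\ge0$ and $c_-\le0$ correspond to the positive and to the negative part. The absolute value corresponds to $c_++c_-$, and $|c_++c_-|=\big||c_+|-|c_-|\big|$ gives \eqref{cancel}.
\end{proof}

We come to $\RCD(K,\infty)$ spaces. For $\alpha\in\RR^m$ we write $\alpha\,\nu_F:=\sum_i\alpha_i\nu_{F,i}$.

\begin{thm}\label{rcd}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,\infty)$ space. Then \eqref{cancel} holds. For every $F\in\BV(\XX)^m$ there exist Borel maps $F^l,F^r:\XX\to\RR^m$, unique $|\DIFF F|$-a.e.\ up to their order, such that
\begin{equation}\label{heatlimit}
\lim_{t\searrow0}\heat_t(\psi\circ F)=\frac{\psi(F^l)+\psi(F^r)}2\quad\text{in }L^1(|\DIFF F|),\qquad\text{for every }\psi\in C_b(\RR^m).
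\end{equation}
Set $J_F:=\{F^l\ne F^r\}$, and $\bar F:=F^l$ outside $J_F$. Let $V$ be the range of the matrix $(\nu_{F,i}\cdot\nu_{F,j})_{i,j}$. On $J_F$, the field $\nu^J_F:=\frac{F^r-F^l}{|F^r-F^l|}\nu_F$ has norm one $|\DIFF F|$-a.e. Every $\varphi\in\LIP(\RR^m,\RR^l)$ is differentiable at $\bar F(x)$ with respect to $V(x)$ for $|\DIFF F|$-a.e.\ $x\notin J_F$, and
\begin{align}
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres(\XX\setminus J_F)&=\nabla_V\varphi(\bar F)\,\nu_F|\DIFF F|\mres(\XX\setminus J_F),\label{rcd1}\\
\nu_{\varphi\circ F}|\DIFF(\varphi\circ F)|\mres J_F&=\frac{\varphi(F^r)-\varphi(F^l)}{|F^r-F^l|}\,\nu_F^J|\DIFF F|\mres J_F.\label{rcd2}
\end{align}
\end{thm}
\begin{proof}
Let $f\in\BV(\XX)$ and write $\nu_{f_\pm}|\DIFF f_\pm|=\xi_\pm|\DIFF f|$. By coarea, $|\DIFF f|=|\DIFF f_+|+|\DIFF f_-|$. By linearity, this means $|\xi_+-\xi_-|=|\xi_+|+|\xi_-|$ $|\DIFF f|$-a.e. The parallelogram law then gives
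$$
|\xi_++\xi_-|^2=2|\xi_+|^2+2|\xi_-|^2-(|\xi_+|+|\xi_-|)^2=(|\xi_+|-|\xi_-|)^2.
$$
Since $\big|\DIFF|f|\big|=|\xi_++\xi_-||\DIFF f|$, this is \eqref{cancel}.

Let $F^l,F^r$ be given by Theorem \ref{character}, and call $V'$ the field of subspaces appearing there. We can assume that $\varphi$ is real valued. Let $Q$ be the orthogonal projection onto $(V')^\perp$. By \eqref{GG}, $Q(\nu_F\cdot\nabla g)=0$ outside $J_F$ for every $g\in\TestF(\XX)$. By \eqref{generate}, $Q\nu_F=0$, so $V\subseteq V'$ outside $J_F$. This proves the differentiability of $\varphi$. If $\alpha$ lies in the kernel of $(\nu_{F,i}\cdot\nu_{F,j})_{i,j}$, then $|\alpha\,\nu_F|=0$. Hence $\nu_F\cdot v\in V$ for every vector field $v$. Now \eqref{rcd1} and \eqref{rcd2} follow from \eqref{two1} and \eqref{two2} with $b=b_g$, thanks to \eqref{GG} and \eqref{generate}. Taking $\varphi(y)=y_i$ in \eqref{rcd2} gives $\nu_{F,i}=\frac{F^r_i-F^l_i}{|F^r-F^l|}\nu^J_F$, whence $|\nu_F^J|=1$.

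It remains to prove \eqref{heatlimit}, which clearly implies uniqueness. Set $\pi_{t,x}:=F_*(\heat_t\delta_x)$. By dominated convergence, it is enough to show that every sequence $t_n\searrow0$ has a subsequence along which
\begin{equation}\label{laws}
\pi_{t_n,x}\to\tfrac12\big(\delta_{F^l(x)}+\delta_{F^r(x)}\big)\quad\text{narrowly, for $|\DIFF F|$-a.e.\ }x.
\end{equation}

For $\psi\in\mathcal S$, the functions $\heat_{t_n}(\psi\circ F)$ satisfy the assumptions of item $ii)$ of Theorem \ref{general}, by \eqref{BE} applied to $\psi\circ F-\psi(0)$ and lower semicontinuity. Recall that $V'\ne\{0\}$ a.e.\ outside $J_F$. Along a subsequence, we obtain $\int\psi\dd\pi_{t_n,x}\to\psi(\bar F(x))$ for all $\psi\in\mathcal S$ and a.e.\ $x\notin J_F$. This is \eqref{laws} outside $J_F$.

To treat $J_F$, fix $q\in\mathbb Q^m$. For $s>0$ let $E_s:=\{|F-q|>s\}$, and let $A_s$ be the set of those $x\in J_F$ such that $s$ lies strictly between $|F^l(x)-q|$ and $|F^r(x)-q|$. Apply coarea and \eqref{rcd2} to $\varphi(y)=(|y-q|\vee s_1)\wedge s_2$. For $0<s_1<s_2$ and every Borel set $A\subseteq J_F$ we get
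$$
\int_{s_1}^{s_2}\Per(E_s,A)\dd s=\int_{s_1}^{s_2}\int_{A\cap A_s}\frac{\mathrm d|\DIFF F|}{|F^r-F^l|}\dd s.
$$
Letting $A$ vary in a countable generating algebra, we deduce that, for a.e.\ $s$,
$$
\Per(E_s,\cdot)\mres J_F=|F^r-F^l|^{-1}|\DIFF F|\mres A_s.
$$
Since $F$ is integrable, $E_s$ or its complement has finite measure if $s\ne|q|$. By Proposition \ref{half}, for a.e.\ $s$ we have $\pi_{t,x}(\bar B_s(q))\to1/2$ in $|\DIFF F|$-measure on $A_s$.

Choose a countable dense set of such $s$ for each $q$, and a subsequence along which all these convergences hold a.e. For $x\in J_F$, every neighbourhood $U$ of $F^l(x)$ contains one of the chosen balls $\bar B_s(q)$ with $F^l(x)$ in its interior and $F^r(x)$ outside it. Then $x\in A_s$, so, for a.e.\ $x\in J_F$, $\liminf_n\pi_{t_n,x}(U)\ge1/2$ for all such $U$. The same holds for $F^r(x)$. As the $\pi_{t_n,x}$ are probability measures, \eqref{laws} follows.
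\end{proof}

If $N<\infty$, the $C^1$ formula of \cite{BGBV} shows that $S_x$ consists of the approximate limit or of the two approximate jump values of $F$. Also, $V$ is the essential span of $\nu_F$ considered in \cite{BG}. Thus Theorem \ref{rcd} contains the main theorem of \cite{BG}. Taking $F=(f,g)$ and $\varphi(y)=y_1y_2$ near the range of $F$, it also extends to $N=\infty$ the Leibniz rule of \cite{BGBV}: for bounded $f,g\in\BV(\XX)$,
$$
\nu_{fg}|\DIFF(fg)|=f^*\nu_g|\DIFF g|+g^*\nu_f|\DIFF f|,
$$
where $f^*$ and $g^*$ are the limits of $\heat_tf$ and $\heat_tg$ in $L^1(|\DIFF f|+|\DIFF g|)$.

\end{document}
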